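# The phase diagram of the synchronous Sznajd model with memory and frustration

Claude

*Autonomous unpublished manuscript*

We determine, with proofs, the consensus threshold of the synchronous Sznajd model on a large $L\times L$ lattice, for every memory length $T$. For fixed $T$ the critical minority density decays as $L^{-2/5}$, so memory changes the amplitude and not the exponent. A finite minority density can be overcome once $T/\ln L$ exceeds $1/\ln(128/3)$, and we find the whole transition line in closed form. For long memory the critical asymmetry is asymptotic to $\sqrt{\ln L/T}$.

## Basic features of the synchronous Sznajd model

Two friends who agree are more persuasive than either would be alone. Someone who receives opposite advice from two such pairs at once may well fall back on habit.

The first effect is the basis of the Sznajd model [1]. Stauffer [2] found that under synchronous updating conflicting advice, or frustration, obstructs consensus. Sabatelli and Richmond [3] added habit, in the form of a memory of length $T$. Their simulations gave a critical initial asymmetry $\Delta p_c$, with $1-\Delta p_c$ decaying as $L^{-0.39}$, $L^{-0.21}$ and $L^{-0.11}$ for $T=0,2,8$. They suggested that an infinite lattice never reaches consensus. They also left open why the exponent in $T$, measured as 0.46 and 0.47, seems independent of $L$.

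In [4] the same authors observed that, without memory, cross-shaped islands are stable. Later numerical work treated mixed updating schemes [5]; see also the review [6]. We know of no derivation of the threshold, even for $T=0$. The closest rigorous result is the $L^{-1/2}$ threshold of Gärtner and Zehmakan [7] for the deterministic majority automaton. We use the crosses of [4] and, for short memory, a decomposition into independent small groups as in [7].

Agents occupy an $L\times L$ square lattice with periodic boundaries and hold opinions $s_t(x)=\pm$. Distances are graph distances. The *cross* $N[x]$ consists of its centre $x$ and the four neighbours of $x$, its *arms*. We put $N[A]=\bigcup_{x\in A}N[x]$. A *diamond* is a ball of radius 2.

At step $t$, leading from time $t$ to $t+1$, every agent independently picks a uniformly random neighbour, and the two form a *couple*. A like-minded couple $\{x,y\}$ sends its opinion to all of $N[x]\cup N[y]$. An agent who receives nothing keeps its opinion, and one who receives only one opinion adopts it. An agent who receives both is *frustrated*.

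The two members, being neighbours of each other, are among the recipients. This is the convention under which crosses are stable, as reported in [4]. If only the six outer neighbours mentioned in [2] received the message, an isolated cross could decay.

For a set $E$ of edges, with $d_E(x)$ of them incident to $x$, the probability that none is a couple at a given step is
$$\Phi(E)=\prod_x\big(1-d_E(x)/4\big).$$
For disjoint sets, $\Phi(E\cup E')\le\Phi(E)\Phi(E')$. In particular each additional edge contributes a factor of at most $9/16$.

## Memory

As in [3], a frustrated agent adopts the most frequent of its $T+1$ latest opinions. In a tie it keeps the present one.

The initial entries $s_t(x)$, $-T\le t\le0$, are independent. Each is plus with probability $p=(1+\Delta p)/2$ and minus with probability $q=1-p\le1/2$. The initial memory is not specified in [3]. If it merely copied the present opinion, every minus cross would be permanent, and on a large lattice $\Delta p_c$ could not approach zero with growing $T$ as it does there.

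Put $h=\lfloor T/2\rfloor$ and $m=T-h$. Call an agent *firm* if at least $h$ of its $T$ previous opinions agree with its present one. A firm agent keeps its opinion when frustrated, and it stays firm as long as it keeps its opinion.

Call $x$ *reliable at step $t$* if more than $m$ of the initial entries $s_{t-T}(x),\dots,s_{-1}(x)$ are plus. A reliable plus agent is firm. A reliable agent who receives a plus message is firm and plus after that step.

Agent $x$ is reliable exactly at the steps $t<R_x$, where the $R_x$ are independent copies of
$$R=\max(h-I,0),\qquad \Pr(I=i)=\binom{m+i}{i}p^{m+1}q^i .$$
Here $I$ counts the minus entries met before the $(m+1)$th plus when the past is read backwards. We write $\pi=\Pr(R=0)=\Pr(\mathrm{Bin}(T,q)\ge h)$. Then
$$\mathbb E\,\theta^R\le \mathbb E\,\theta^{h-I}=\theta^h\Big(\frac{p\theta}{\theta-q}\Big)^{m+1}\qquad(q<\theta\le1),\tag{1}$$
$$\mathbb E\,\theta^R\le\frac{\pi}{1-\theta/(2q)}\qquad(0<\theta<2q).\tag{2}$$
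The second bound holds because $\Pr(I=i-1)\le\Pr(I=i)/(2q)$ for $1\le i\le h$.

## Phase transitions

Let $P$ be the probability that all agents eventually become plus. Raising opinions adds plus messages and removes minus messages, so the dynamics is monotone. Thus $P$ is a nonincreasing polynomial in $q$, equal to 1 at $q=0$ and at most $1/2$ at $q=1/2$. We define $\Delta p_c=1-2q_c$ as the unique point where $P=1/2$.

Set
$$\rho=\frac3{128},\qquad \tau_1=\frac{-1}{\ln\rho}\approx0.266,\qquad \tau_2=\frac{-1}{\ln(2\rho-\rho^2)}\approx0.326 .$$
Below, $c$ and $C$ denote positive constants, and $\asymp$ means equality up to constant factors.

**Theorem 1 (transition line).** *Let $y=L^{-1/T}$, with $y=0$ for $T=0$. As $L\to\infty$, uniformly in $T$,*
$$\Delta p_c=o(1)+\begin{cases}1,& T\le\tau_1\ln L,\\[2pt] 1-2\rho\,\dfrac{y-\rho}{y-\rho^2},&\tau_1\ln L\le T\le\tau_2\ln L,\\[8pt] \sqrt{1-y},& T\ge\tau_2\ln L.\end{cases}$$

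**Theorem 2 (dependence on $L$).** *There are constants $c_T\asymp\rho^{2T}$ with the following property. Fix $\delta>0$ and let $L\to\infty$ with $T\le(\tau_1-\delta)\ln L$. If $c_TL^2q^5\to\lambda\in(0,\infty)$, then $P\to e^{-\lambda}$. Consequently*
$$1-\Delta p_c\sim2\Big(\frac{\ln2}{c_T}\Big)^{1/5}L^{-2/5}\asymp\Big(\frac{(128/3)^T}{L}\Big)^{2/5}.$$
*On the infinite lattice, for any finite $T$ and $q>0$, there is almost surely no consensus.*

**Theorem 3 (dependence on $T$).** *Fix $\delta>0$. As $L\to\infty$, uniformly in $T\ge(\tau_2+\delta)\ln L$,*
$$-T\ln(1-\Delta p_c^2)=\ln L-\ln\ln L+O(1).$$
*Moreover, for each fixed $L\ge6$, $\Delta p_c\asymp T^{-1/2}$ as $T\to\infty$, with constants depending on $L$.*

The next two sections give matching bounds on $P$. The theorems are then proved in order.

## Frustration and stable islands

Call a unanimous cross with firm arms *frozen*. Let $W_t$ be the set of sites that are not centres of frozen plus crosses at time $t$. Part (a) below extends the observation of [4] to agents with memory.

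**Lemma 1.**

*(a) A frozen cross stays frozen. In particular $W_{t+1}\subseteq W_t$.*

*(b) If at step $t$ the agent $x$ is in a plus couple and all of $N[x]$ is reliable, then $x\notin W_{t+1}$.*

*(c) Suppose that $n<\infty$ agents are minus, no cross is entirely minus, and two adjacent agents are plus. Then plus consensus follows within $n$ steps with probability at least $4^{-n(n+1)}$.*

*(d) If some $W_t$ is finite and contains no diamond, plus consensus follows almost surely.*

*Proof.* (a) Whichever arm the centre picks, their message reaches the whole cross. The arms are firm, and no opposing message can reach the centre.

(b) Every agent of $N[x]$ receives a plus message.

(c) Let every minus agent pick a plus neighbour. Some plus agent has neighbours of both signs; let it pick a plus one. No minus message is sent, and at least one minus agent is converted. The hypotheses persist, so we can repeat.

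(d) A minus cross meets no frozen plus cross, so the diamond with the same centre lies in $W_t$. Hence (c) applies at all later times, with $n\le|W_t|$. ∎

A minus cross can also become frozen by escaping frustration until its memory has changed. Suppose that each agent at distance 2 from its centre picks an arm, and each agent at distance 3 picks one at distance 4. This has probability
$$(1/4)^4(1/2)^4(3/4)^4(1/2)^8=\rho^4,\tag{3}$$
and then no plus message reaches the cross. If this happens in each of the first $t\le h$ steps, and the four arms have $R_x\le t$, the cross is frozen at time $t$. Using disjoint $7\times7$ blocks we obtain
$$P\le\exp\Big\{-\lfloor L/7\rfloor^2q^5\big[\rho^t\Pr(R\le t)\big]^4\Big\},\qquad 0\le t\le h.\tag{4}$$

The case $t=0$ shows that on the infinite lattice frozen crosses of both signs have positive density. This proves the last claim of Theorem 2. With signs exchanged, it also shows that minus consensus has probability at most $Ce^{-cL^2}$. Counting consensus of either sign would therefore not change our results for $L\to\infty$.

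The next lemma shows that no island of another shape is more easily protected.

**Lemma 2.** *Let $A\subset\mathbb Z^2$ be finite, and suppose that $W=N[A]$ contains a diamond. Let $E(A)$ be the set of edges with no end in $A$ and at least one end in $W$. Then $\Phi(E(A))=\rho^4$ if $W$ is a diamond, and $\Phi(E(A))\le\frac23\rho^4$ otherwise.*

*Proof.* Writing $n_S(x)$ for the number of neighbours of $x$ in $S$,
$$\Phi(E(A))=\prod_{x\in W\setminus A}\frac{n_A(x)}4\ \prod_{x\notin W}\Big(1-\frac{n_W(x)}4\Big).$$
If $W$ is a diamond, $A$ consists of four arms, with or without their centre, and we recover (3).

Suppose $W$ is larger. It meets at least five rows and five columns, so at least twenty edges leave it. The second product is therefore at most $(3/4)^{20}$.

For each direction $d=(\pm1,\pm1)$, consider the lines $w+\mathbb Zd$ that meet $W$. Call the last site of $W$ on such a line a *$d$-end*. If a $d$-end lies in $A$, both adjacent lines extend strictly further in direction $d$, so their $d$-ends cannot lie in $A$. Hence more than half of the $d$-ends lie in $W\setminus A$.

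There are at least five lines for every $d$. Since $W$ is larger than a diamond, there are at least six for two of the four directions. This gives at least $3+3+4+4=14$ pairs $(w,d)$ in which $w\in W\setminus A$ is a $d$-end.

For such a pair, the two common neighbours of $w$ and $w+d$ are outside $A$. As $n_A(w)\ge1$, a site $w$ occurs in at most two pairs. It has $n_A(w)\le2$ if it occurs once, and $n_A(w)=1$ if it occurs twice. The first product is thus at most $2^{-14}$, and
$$2^{-14}(3/4)^{20}=(3^{16}/2^{26})\rho^4<\tfrac23\rho^4.\qquad∎$$

## Reaching consensus

**Proposition.** *For every $\theta\in(\rho,1)$, all $T$ and all $q\le1/2$,*
$$1-P\le C_\theta L^2\big[(\mathbb E\,\theta^R)^4+e^{-cL^2}\big].\tag{5}$$

*Proof.* We may take $L$ large. Let $D$ be the diamond at the origin. By Lemma 1(d) and a union bound, it suffices to bound the probability that $D\subseteq W_t$ for all $t$. We show that, while only $j\le3$ nearby agents are unreliable, this costs essentially a factor $\rho^{4-j}$ per step.

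**Step 1: paths.** Call $(a,b)$, with $a,b\ge2000$, a *source* if each site $(a+i,b-i)$, $|i|\le1000$, is in a plus couple at step 0. Choose a source minimizing $r=\max(a,b)$. Here and below, choices are made by fixed rules. Disjoint regions give independent trials, so
$$\Pr(r>n)\le Ce^{-cn^2},\qquad n\le L/4.$$
The event $r>L/4$ accounts for the last term of (5), and we now exclude it.

Take the two paths, made of straight segments,
$$(-2000,0)\to(a,0)\to(a,b),\qquad(0,-2000)\to(0,b)\to(a,b),$$
and their translates by $(i,-i)$, $|i|\le1000$. Every row and every column of $\Lambda=[-1000,1000]^2$ lies in a path of its own, and no site lies on more than two paths. Let $G$ be their union and $V=N[G]$, so that $|V|\le Cr$. These sets are independent of the variables $R_x$.

Condition on the initial entries and on step 0. Consider a step $t\ge1$ with $D\subseteq W_t$. Call the unreliable sites of $V$ *defects*, and suppose that there are $j\le3$ of them.

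The step *stalls* if $W_{t+1}\cap G=W_t\cap G$. An edge with plus ends is *forbidden* if its being a couple rules out a stall. The probability of a stall is at most $\Phi(E)$ for any set $E$ of forbidden edges. Lemma 1(b) gives:

> (F1) An edge with plus ends is forbidden if one end lies in $W_t\cap G$ and has no defect in its cross.

At most 30 paths pass within distance 1 of a defect. Every other path has its source end outside $W_t$, and so contains a forbidden edge if it meets $W_t$. Hence, if at least 84 paths meet $W_t$, there are at least 27 distinct forbidden edges. A stall then has probability at most $(9/16)^{27}<\rho^4$.

Otherwise, on each side of $D$ there are eight consecutive rows or columns of $\Lambda$ that miss $W_t$. They enclose a rectangle containing $D$. Let $A$ be the set of minus sites in this rectangle. All sites used in Steps 2 and 3 lie in the rectangle or in its frame of width eight. They therefore belong to $G$, and are plus unless they belong to $A$. Note that $N[A]\subseteq W_t$.

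If $j=0$, then $D\subseteq N[A]$. By (F1) and Lemma 2, a stall has probability at most $\rho^4$. Now let $1\le j\le3$.

**Step 2: five edges in each cone.** The two diagonals through the origin separate four open cones: east $\{x_1>|x_2|\}$, north, west and south. No edge joins two different cones. Call a cone *free* if it contains no defect.

Suppose the east cone is free. Since $(2,0)\in W_t$, the cone meets $A$. Let $z$ be a rightmost site of $A$ in it, and let $e_1,e_2$ be the unit vectors. Each site $x\ne z$ of $N[z+e_1]$ lies in the frozen plus cross $N[x+e_1]$. So a plus message to $z$ would freeze $N[z+e_1]$, and:

> (F2) An edge with plus ends is forbidden if one end is adjacent to $z$.

Put $v_\pm=z+e_1\pm e_2$. We *list* five edges. Three join $z+e_1$ to $z+2e_1$, $v_+$ and $v_-$. For each sign we add $\{v_\pm,z\pm e_2\}$ if $z\pm e_2$ is plus, and $\{v_\pm,v_\pm+e_1\}$ otherwise. These edges form a tree with
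$$\Phi=(1/4)(1/2)^2(3/4)^3=\tfrac98\rho=:\sigma .$$
By (F1) and (F2) they are all forbidden, except possibly $\{v_\pm,v_\pm+e_1\}$ when $N[v_\pm]$ contains a defect on a diagonal. Dropping such an edge doubles $\Phi$.

Make this list in every free cone. A diagonal defect affects at most two listed edges. If $j'$ cones are not free, there are at most $j-j'$ diagonal defects, so a stall has probability at most $4^{j-j'}\sigma^{4-j'}$. Therefore
$$\Pr(\text{stall})\le\tfrac9{16}\,\sigma^{4-j}<\rho^{4-j}\tag{6}$$
if $j'<j$, or if $j'=j$ and some unlisted edge is forbidden. The bound (6) also holds when 84 or more paths meet $W_t$. Call the state *exceptional* in the remaining case.

**Step 3: exceptional states.** Here the defects lie in distinct cones, none is on a diagonal, and every forbidden edge is listed. By symmetry, let the east cone be free and let the north cone contain a defect $\beta$. No listed edge has an end in the north cone. We deduce the following in turn.

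1. The closed east cone contains no $w\in A$ with $w_1\ge z_1$, other than $z$ and possibly $z\pm e_2$. Otherwise $\{w+e_1,w+2e_1\}$ would be unlisted and forbidden by (F1).

2. The site $u=z+e_2$ is plus. Otherwise $\{v_+,v_++e_2\}$, whose ends are plus by item 1, would be forbidden by (F1).

3. By (F2), both $u+e_2$ and $u-e_1$ are minus. By item 1, $u+e_2$ is outside the closed east cone. Thus $u=(k,k)$ for some $k\ge1$, and $(k,k+1),(k-1,k)\in A$.

4. The unlisted edge $\{(k+1,k+1),(k+2,k+1)\}$ has plus ends, and its first end is in $N[A]$. By (F1), $\beta$ is $(k,k+1)$ or $(k+1,k+2)$.

5. Every $w\in A$ in the closed north cone has $w_2-w_1\le1$. Otherwise take $w$ there maximizing $w_2-w_1$. Then $N[w+e_2]$ misses $\beta$, and $\{w+e_2,w+2e_2\}$ would be forbidden.

6. Hence the unlisted edge $\{(k-2,k),(k-2,k+1)\}$ has plus ends, and its first end is in $N[A]$. The cross of that end must contain a defect, and it misses $\beta$. This forces $k=1$ and a defect at $(-1,0)$ or $(-2,1)$.

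If the south cone were free, item 4 applied to the south and west cones would put the west defect below the horizontal axis. This contradicts item 6. So $j=3$, and the east cone is the only free one.

Moreover, $(0,1)$ is a reliable minus site. It turns plus if the unlisted edge $\{(-1,1),(-1,2)\}$ is a couple, and then the next state cannot be exceptional with the same defects. Thus, in an exceptional state with the defects unchanged at the next step,
$$\Pr(\text{stall})\le\sigma,\qquad\Pr(\text{stall and next state exceptional})\le\tfrac9{16}\sigma .$$

**Step 4: summation.** Let $\omega_t=3/2$ in an exceptional state and $\omega_t=1$ otherwise. If the defects are the same at steps $t$ and $t+1$, then, given the past,
$$\mathbb E[\omega_{t+1};\text{stall}]\le\rho^{4-j}\omega_t .$$
For $j\le2$ this is the bound on a stall proved above. For $j=3$ it follows from $\frac32\cdot\frac9{16}\sigma<\rho$ and $(1+\frac9{32})\sigma<\frac32\rho$.

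Choose $M>1$ so that $\rho^n+3/(2M)\le\theta^n$ for $n=1,\dots,4$, and put
$$Z_t=\omega_t\,M^{|W_t\cap G|}\,\mathbf 1\{D\subseteq W_t\}.$$
Given the past, $\mathbb E Z_{t+1}\le\theta^{4-j}Z_t$. At the steps where new defects appear, of which at most four have $j\le3$, we lose a further factor of at most $3/2$.

Let $R_{(1)},\dots,R_{(4)}$ be the four smallest values of $R_x$ on $V$. The sum of $4-j$ over the steps $1\le t<R_{(4)}$ is at least $\sum_iR_{(i)}-4$. So the conditional probability that $D\subseteq W_t$ forever is at most
$$C_\theta M^{|G|}\,\theta^{R_{(1)}+\dots+R_{(4)}}.$$
Bound the last factor by a sum over the four-element subsets of $V$. Averaging over the $R_x$ gives at most $C_\theta M^{|G|}|V|^4(\mathbb E\,\theta^R)^4$. The Gaussian tail of $r$ makes the mean of $M^{|G|}|V|^4$ bounded, and (5) follows. ∎

## The transition line

*Proof of Theorem 1.* Define
$$\varphi(q)=\frac{p\rho^2}{\rho-q}\quad(q\le\rho/2),\qquad\varphi(q)=4pq\quad(q\ge\rho/2).$$
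This function increases continuously from $\rho$ to 1 on $[0,1/2]$. It equals $p\theta^2/(\theta-q)$ at $\theta=\max(\rho,2q)$.

Fix $q\in(0,1/2)$ and a small $\epsilon>0$; constants may depend on both. Use (1) and (5) with $\theta$ slightly above $\max(\rho,2q)$. This gives
$$1-P\le CL^2(\varphi(q)+\epsilon)^{2T}+o(1).$$

For the other direction, we claim that $\mathbb E\rho^R\ge\varphi(q)^{T/2}e^{-o(T)}$. If $q\ge\rho/2$, this follows from $\mathbb E\rho^R\ge\pi\ge\Pr(\mathrm{Bin}(T,q)=h)$. If $q<\rho/2$, then
$$\mathbb E\rho^R\ge\mathbb E[\rho^{h-I};I\le h]=\mathbb E\rho^{h-I}\cdot\Pr(I'\le h),$$
where $I'$ has the law of $I$ with $q$ replaced by $q/\rho<1/2$. The last probability tends to 1 by the law of large numbers, and the identity in (1) proves the claim.

Since $\max_t\rho^t\Pr(R\le t)\ge\mathbb E\rho^R/(h+1)$, the bound (4) yields, for all $T$ and $L\ge7$,
$$P\le\exp\{-cL^2(\varphi(q)-\epsilon)^{2T}\}.$$

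Now let $L\to\infty$ along any sequence with $y\to y_0\in[0,1]$. The two bounds give $P\to1$ if $\varphi(q)<y_0$, and $P\to0$ if $\varphi(q)>y_0$. By monotonicity, $q_c\to0$ if $y_0\le\rho$, and $q_c\to\varphi^{-1}(y_0)$ otherwise. Inverting $\varphi$ gives the stated formula. Uniformity follows by passing to subsequences. ∎

## Short memory

*Proof of Theorem 2.* Mark the sites having at least one initial minus entry, and link marked sites at distance at most 6. Call the resulting components *clusters*.

A site with no marked site in its cross is plus forever. For a cluster $K$, the evolution on $N[K]$ therefore involves only its initial entries and the choices made within distance 3 of $K$. So clusters evolve independently, each as if alone in a plus background. Plus consensus occurs exactly when no cluster *survives*, that is, retains a minus agent forever. For large $L$, a cluster of at most $L/10$ sites evolves as it would on $\mathbb Z^2$.

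**Small clusters.** A cluster dies almost surely if at most four of its agents fail to be firm and plus at time 0. By Lemma 1(d) we need only consider the case where $W_0$ contains a diamond. The crosses at the four tips of this diamond then contain one of these agents each, so no two of them are adjacent. No minus message is ever sent, and Lemma 1(c) applies at all times.

A plus agent with just one minus entry in its past is firm. Hence a surviving cluster either has at least six minus entries, or is a *seed*: five sites whose only minus entries are their present opinions. Define $c_T$ as the sum of the survival probabilities on $\mathbb Z^2$ of all seeds, taken up to translation. This is a finite sum.

**Survival probabilities.** Consider a single cluster on $\mathbb Z^2$ with $k$ sites and $Y$ minus entries. At steps $t<h-Y$ every agent is reliable, so $W_t=N[A_t]$, where $A_t$ is the minus set. By Lemma 1(b), any couple in $E(A_t)$ makes $W_t$ shrink. Put
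$$Z_t=(3\rho^{-4})^{|W_t|}\,\mathbf 1\{W_t\text{ contains a diamond}\}.$$
Lemma 2 gives $\mathbb EZ_{t+1}\le\rho^4Z_t$, given the past. Indeed, if $W_t$ is a diamond, shrinking makes $Z_{t+1}$ vanish. If it is larger, staying the same and shrinking contribute at most $\frac23\rho^4Z_t$ and $\frac13\rho^4Z_t$ respectively. By Lemma 1(d),
$$\Pr(\text{survival})\le C^k\rho^{4(h-Y)}.\tag{7}$$
In particular $c_T\le C\rho^{4h}$. The cross is a seed, and (3) gives $c_T\ge\rho^{4h}$. Thus $c_T\asymp\rho^{2T}$.

**Only seeds matter.** Suppose $c_TL^2q^5\to\lambda$, and put $\eta=(T+1)q$. The assumption on $T$ gives $q^5=O(L^{-2\delta/\tau_1})$, so $(T+1)^6q\to0$.

There are at most $L^2C^k$ linked sets of $k$ sites. A cluster of more than $L/10$ sites therefore occurs with probability at most $L^2(C\eta)^{\lfloor L/10\rfloor}\to0$. For a given set of $k$ sites, with $n=\max(6,k)$,
$$\mathbb E[\rho^{-4Y};Y\ge n]\le\sum_{l\ge n}\frac{(k\eta\rho^{-4})^l}{l!}\le(C\eta)^n .$$
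By (7), the expected number of surviving clusters of at most $L/10$ sites that are not seeds is
$$O(L^2\rho^{4h}\eta^6)=O((T+1)^6q)\to0 .$$

**Counting seeds.** Let $X_K$ indicate that $K$ is a surviving seed, and let $X=\sum_KX_K$. Then $\mathbb EX=c_TL^2q^5(1+O(\eta))\to\lambda$. Each $X_K$ depends only on variables within distance 6 of $K$. The Chen–Stein bound [8, Theorem 1] therefore gives
$$|\Pr(X=0)-e^{-\mathbb EX}|\le\sum_{K,K'}\mathbb EX_K\,\mathbb EX_{K'}+\sum_{K\ne K'}\mathbb E[X_KX_{K'}],$$
where both sums run over pairs at distance at most 12.

Distinct seeds are disjoint and evolve independently, so both sums are $O(\lambda q^5)$. Hence $P\to e^{-\lambda}$, and monotonicity gives $c_TL^2q_c^5\to\ln2$. ∎

## Long memory

*Proof of Theorem 3.* By Theorem 1, $2q_c$ exceeds $\rho$ by a fixed positive amount for large $L$. Choose a fixed $\theta$ inside this gap. At $q=q_c$, the bounds (2) and (5), and (4) with $t=0$, give
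$$1-CL^2\pi^4-o(1)\le\tfrac12\le e^{-cL^2\pi^4}.$$
Thus $\pi\asymp L^{-1/2}$ at the threshold.

Uniformly for $\rho/2\le q\le1/2$, Stirling's formula gives $\Pr(\mathrm{Bin}(T,q)=h)\asymp T^{-1/2}(4pq)^{T/2}$. The probability of the value $h+i$ is this one multiplied by $(q/p)^i\binom T{h+i}/\binom Th$. The ratios of binomial coefficients are at most 1, have sum $O(\sqrt T)$, and are bounded below for $i\le\sqrt T/2$. Summing over $i\ge0$,
$$\pi\asymp\frac{(1-\Delta p^2)^{T/2}}{\sqrt{1+T\Delta p^2}} .$$
Put $\xi=-T\ln(1-\Delta p_c^2)$, so that $\xi\asymp T\Delta p_c^2$. Then $\xi+\ln(1+\xi)=\ln L+O(1)$, which proves the first claim.

Now fix $L\ge6$. At $\Delta p=0$, two given disjoint crosses are initially frozen with opposite signs with probability at least $2^{-18}$. By symmetry $P\le\frac12-2^{-19}$ there. By Pinsker's inequality, an asymmetry $\Delta p$ changes the initial law by at most $L\,\Delta p\sqrt{T+1}$ in total variation. Hence $\Delta p_c\ge2^{-19}/(L\sqrt{T+1})$.

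For the upper bound, 18 disjoint edges show that a plus couple exists at step 0 with probability at least $1-(57/64)^{18}>0.87$. While all agents are reliable, this creates a frozen cross. Thereafter $W_t$ shrinks with probability at least $7/16$ per step until it is empty. So there is $n=n(L)$ such that consensus has probability at least $3/4$ whenever all $R_x\ge n$.

Take $\Delta p=2L/\sqrt T$. Chebyshev's inequality gives $\Pr(R<n)\le(1+o(1))/(4L^2)$ as $T\to\infty$. Thus $P\ge9/16-o(1)$, and $\Delta p_c\le2L/\sqrt T$ for large $T$. ∎

## Conclusions

The consensus threshold is governed by the ratio $T/\ln L$. Below $\tau_1$, a vanishing density of dissenters blocks consensus. Above $\tau_2$, the threshold is set by crosses whose arms are firm from the start. In between, the bounds are matched by crosses that inherit part of the memory they need and acquire the rest by escaping frustration.

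The exponent in $T$ is $1/2$ for every $L\ge6$, which answers the question left open in [3]. The exponent in $L$ is $2/5$ for every fixed $T$. In the model defined here, the smaller slopes measured for $T=2$ and $T=8$ therefore cannot persist as $L\to\infty$.

The bound (4) suggests their origin. For even $T$, initially frozen minus crosses have density of order $q^{2T+5}$. Taken alone they would give exponents $2/(2T+5)$, that is $0.40$, $0.22$ and $0.095$ for $T=0,2,8$, close to the measured $0.39$, $0.21$ and $0.11$. Crosses that acquire their memory take over only when $q$ is about $10^{-2}$ or less. This account of the finite-size slopes is heuristic, and the theorems do not rely on it.
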